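\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dxi}{\,\mathrm{d}\xi}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{propA}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Solitary-wave solutions to nonlocal equations with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct solitary waves, with no smallness restriction, for
\[
u_t+(f(u))_x-(Lu)_x=0\qquad\text{and}\qquad u_t+(f(u))_x+(Lu)_t=0 .
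\]
The operator $L$ is a Fourier multiplier of order $s>0$ whose symbol need only be measurable. The function $f$ is continuous, is $o(u)$ at the origin, and has subcritical focusing growth; it need not resemble a power. The second equation has a solitary wave at almost every speed for which the action has mountain-pass geometry. So does the first, under a mild extra condition on either $f$ or the symbol. For a class of monotone symbols we locate the exceptional speeds explicitly. There are finitely many if $f$ is a polynomial, and none if the long-wave dispersion has order at most one. For locally Lipschitz $f$ with regular behaviour at infinity they form a set of Hausdorff dimension at most $1/2$, and this bound is attained.
\end{abstract}

\maketitle

\section{Introduction}

We study solitary waves of the equations
\begin{align}
u_t+(f(u))_x-(Lu)_x&=0,\label{kdv}\\
u_t+(f(u))_x+(Lu)_t&=0,\label{bbm}\\
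u_t+u_x+(f(u))_x+(Lu)_t&=0,\label{bbm2}
\end{align}
where $u$ and $f$ are real-valued and $\widehat{Lu}=m\widehat u$ for a symbol $m$ of order $s>0$. A decaying wave $u(x-ct)$ solves
\begin{equation}\label{prof}
aLu+bu=f(u),
\end{equation}
with $(a,b)=(1,c)$, $(c,c)$ and $(c,c-1)$, respectively.

The usual approach to \eqref{prof} is constrained minimization and concentration-compactness \cite{lions}. It was developed for $s\geq1$ in \cite{weinstein,albert,zeng}. Arnesen \cite[Theorem 2.1]{arnesen} extended it to all $s>0$. He obtained waves at every speed with $a>0$ and $a\inf m+b>0$, for piecewise continuous symbols and for the pure powers $f(u)=c_pu|u|^{p-1}$ and $f(u)=c_p|u|^p$ with $1<p<\frac{1+s}{1-s}$. Homogeneity is what allows him to prescribe the speed. Maehlen \cite{maehlen} allows locally Lipschitz nonlinearities that are asymptotically homogeneous at zero, but his waves are small and their speeds lie near the end of the range. For symbols of negative order, small waves are found in \cite{egw,hildrum}.

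When $L=-\partial_x^2$, on the other hand, Berestycki and Lions \cite[Theorem 5]{bl} settled the problem for a general locally Lipschitz $f$ by phase-plane analysis. Their theory in higher dimensions has been carried over to particular nonlocal operators: fractional Laplacians and their sums \cite{cw,ads}, and $(1-\Delta)^{s/2}$ \cite{ikoma}. The half Laplacian on the line is treated in \cite{afs}. In these works the dimension is at least the order of the operator, and the behaviour of the operator under dilations is essential.

Our purpose is a theorem of Berestycki--Lions type for general symbols on the line. Theorem \ref{thm:ae} gives waves at almost every speed for measurable symbols and continuous nonlinearities. Theorem \ref{thm:every} gives waves at a prescribed speed, and its first case contains the powers of \cite{arnesen}. Theorem \ref{thm:exc} shows that exceptional speeds do occur and, for monotone symbols, gives the sharp bound on their dimension.

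The starting point is the monotonicity trick of Struwe \cite{struwe} and Jeanjean \cite{jeanjean}. The closest earlier use of it is by Smets and van den Berg \cite{svdb}, who found homoclinic orbits of two fourth-order ordinary differential equations for almost every parameter value. For \eqref{kdv} the trick controls only the $L^2$ norm, and further arguments are needed to control the energy. At a prescribed speed the difficulty is the opposite one: the $L^2$ norm may diverge, because approximate solutions can develop long plateaus. We pass to the limit at the edge of such a plateau and determine its height from a nonlocal substitute for the first integral of $-u''+bu=f(u)$. For the fractional Laplacian a first integral is known through the extension method \cite{cs}; ours is obtained on the Fourier side.

Section \ref{sec:results} states the results and Section \ref{sec:mp} sets up the minimax problem. Existence is proved in Sections \ref{sec:ae} and \ref{sec:mono}. Section \ref{sec:exc} treats exceptional speeds and regularity. The Appendix shows that the compactness statements of \cite{arnesen} also hold for measurable symbols.

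We use the unitary Fourier transform with kernel $e^{-ix\xi}$. We write $X$ for the space of real functions in $H^{s/2}(\R)$, $\|\cdot\|$ for its norm, and $\|\cdot\|_p$ for the norm of $L^p(\R)$. Constants $C$ may change from line to line.

\section{Assumptions and main results}\label{sec:results}

Put $r=2/(1-s)$ if $s<1$. If $s\geq1$, let $r$ be any finite number greater than $2s+2$. In all cases $r>2s+2$ and $X\subset L^r$. Our standing assumptions are the following.
\begin{itemize}
\item[(A)] The symbol $m$ is even and measurable, and for some $s,A_1,A_2>0$,
\[
\max\{0,A_1|\xi|^s-A_2\}\leq m(\xi)\leq A_2(1+|\xi|^s).
\]
\item[(B)] The function $f$ is continuous and $f(u)=o(u)$ as $u\to0$. If $s\leq1$, then also
\[
\limsup_{|u|\to\infty}uf(u)/|u|^r\leq0 .
\]
\end{itemize}
The growth condition in (B) is one-sided. Some statements also use one or both of the following.
\begin{itemize}
\item[(B$'$)] If $s\leq1$, then $|f(u)|\leq C(1+|u|^{r-1})$.
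\item[(M)] The symbol is continuous, it is $C^1$ and larger than $m(0)$ away from the origin, and
\[
0<\theta\leq\frac{\xi m'(\xi)}{m(\xi)-m(0)}\leq\Theta<\infty\qquad(\xi\neq0).
\]
\end{itemize}
For $s>1$ neither (B) nor (B$'$) restricts the growth of $f$.

A \emph{solitary wave} is a function $u\in X\setminus\{0\}$ with $uf(u)\in L^1$ that solves \eqref{prof} in the sense of distributions. Let $F(u)=\int_0^uf$ and define
\[
\T(u)=\frac12\int m|\widehat u|^2\dxi,\qquad \Q(u)=\frac12\int u^2\dx,\qquad \U(u)=\int F(u)\dx,
\]
\[
\I_{a,b}=a\T+b\Q-\U,\qquad W(\zeta)=\frac{2F(\zeta)}{\zeta^2}\quad(\zeta\neq0).
\]
Let $m_0=\operatorname{ess\,inf}m$ and $b_0=am_0+b$. We call $(a,b)$, or the corresponding speed, \emph{admissible} if $a>0$, $b_0>0$, and $\I_{a,b}(e)<0$ for some real Schwartz function $e$. The first two conditions make $a\T+b\Q$ equivalent to $\|\cdot\|^2$. Admissibility is an open condition. The admissible speeds for \eqref{kdv}, \eqref{bbm} and \eqref{bbm2} form an interval, possibly empty, with left endpoint $-m_0$, $0$ and $1/(1+m_0)$, respectively.

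The third condition is easily checked. With $\bar m=\operatorname{ess\,lim\,sup}_{\xi\to0}m(\xi)$, and $a,b_0>0$,
\begin{equation}\label{adm}
a\bar m+b<\sup W\quad\Longrightarrow\quad(a,b)\text{ is admissible}\quad\Longrightarrow\quad b_0<\sup W .
\end{equation}
The second implication is immediate. For the first, note that for $\varphi\in C_c^\infty$,
\[
\limsup_{R\to\infty}R^{-1}\I_{a,b}(\varphi(\cdot/R))\leq\int\tfrac12(a\bar m+b)\varphi^2-F(\varphi)\dx,
\]
and let $\varphi$ approximate $\zeta\mathbf 1_{[0,1]}$, where $W(\zeta)>a\bar m+b$. In particular, if $\sup W=\infty$, then every speed with $a,b_0>0$ is admissible. Under (M), admissibility means exactly that $a>0$ and $0<b_0<\sup W$.

\begin{theorem}[Almost every speed]\label{thm:ae}
Assume (A) and (B).
\begin{itemize}
\item[(i)] Equations \eqref{bbm} and \eqref{bbm2} have a solitary wave at almost every admissible speed.
\item[(ii)] The same is true of \eqref{kdv} if at least one of the following holds:
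\begin{itemize}
\item[(C1)] $\limsup_{|u|\to\infty}uf(u)/|u|^{2s+2}\leq0$;
\item[(C2)] (B$'$) holds, and $\limsup_{|u|\to\infty}\big(F(u)-\vartheta uf(u)\big)/|u|^{2s+2}\leq0$ for some $\vartheta\in[0,\frac12)$;
\item[(C3)] $(m(\xi)-\kappa)/\xi^\theta$ is non-decreasing on $(0,\infty)$ for some $\theta>0$ and $\kappa\geq0$.
\end{itemize}
\end{itemize}
\end{theorem}

Conditions (C1) and (C2) concern only large values of $u$ and ask nothing of the symbol. Condition (C3) asks nothing of $f$. It holds if $m\in C^1(0,\infty)$, $\xi m'$ is bounded below, and $\xi m'\geq\theta m$ for large $\xi$. This covers the fractional KdV, intermediate long wave, Benjamin, Kawahara and capillary Whitham symbols.

\begin{theorem}[A prescribed speed]\label{thm:every}
Assume (A), (B) and (B$'$), and let $(a,b)$ be admissible. Then \eqref{prof} has a solitary wave in each of the following cases.
\begin{itemize}
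\item[(i)] There are constants $\kappa<b_0$ and $K$ such that
\begin{equation}\label{AR}
uf(u)\leq\kappa u^2+K\big(uf(u)-2F(u)\big)\qquad\text{for all }u\in\R.
\end{equation}
\item[(ii)] (M) holds, $b_0$ is not a critical value of $W$, and $\liminf_{|u|\to\infty}|f(u)/u-b_0|>0$.
\item[(iii)] (M) holds and $m(\xi)-m(0)\geq A_3|\xi|$ for $|\xi|\leq1$, with $A_3>0$.
\end{itemize}
\end{theorem}

Inequality \eqref{AR} is a form of the Ambrosetti--Rabinowitz condition in which $F$ may change sign. The powers of \cite{arnesen} satisfy it with $\kappa=0$ and $K=\frac{p+1}{p-1}$. For $m=|\xi|^s$ with $s\leq1$, case (iii) overlaps with \cite{ads,afs}.

We call an admissible speed \emph{exceptional} if no solitary wave has that speed.

\begin{theorem}[Exceptional speeds]\label{thm:exc}\leavevmode
\begin{itemize}
\item[(i)] Assume (A), (B), (B$'$) and (M), and that $f(u)/u$ has limits in $[-\infty,\infty]$ as $u\to\pm\infty$. For each of \eqref{kdv}--\eqref{bbm2}, the set of exceptional speeds is finite if $f$ is a polynomial. It has zero $\frac12$-dimensional Hausdorff measure if $f$ is locally Lipschitz.
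\item[(ii)] Let $m(\xi)=\xi^2$. There is a locally Lipschitz $f$ as in (i) such that, for \eqref{kdv} and \eqref{bbm}, every $c>0$ is admissible and the exceptional speeds form a Cantor set of Hausdorff dimension $\frac12$.
\end{itemize}
\end{theorem}

As an example, take \eqref{kdv} with the capillary Whitham symbol and the Gardner nonlinearity,
\[
m(\xi)=\sqrt{(1+\tau\xi^2)\tanh(\xi)/\xi},\qquad f(u)=u^2-\gamma u^3,\qquad\tau,\gamma>0 .
\]
Here $s=\frac12$, and the cubic term is Sobolev critical. The only critical value of $W$ is its maximum $2/(9\gamma)$. By \eqref{adm} and Theorem \ref{thm:ae}, there is a wave for almost every $c\in(-m_0,\frac2{9\gamma}-1)$. If $\tau\geq\frac13$, there is one for every such $c$, because (M) holds. To see this, write
\[
\frac{2\xi m'}{m}=\frac{2\xi}{\sinh2\xi}-\frac{1-\tau\xi^2}{1+\tau\xi^2}.
\]
This is positive for $\xi>0$, since $(12-y^2)\sinh y<(12+y^2)y$ for $y>0$ by comparison of Taylor coefficients. The quotient in (M) is therefore positive, and it has finite positive limits at zero and at infinity.

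Table \ref{tab} collects the main conclusions.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Equation & Hypotheses besides (A), (B) & Admissible speeds attained\\ \hline
\eqref{bbm}, \eqref{bbm2} & none & almost all\\ \hline
\eqref{kdv} & (C1) or (C2) or (C3) & almost all\\ \hline
all three & (B$'$), \eqref{AR} with $\kappa=0$ & all\\ \hline
all three & (B$'$), (M), $f$ a polynomial & all but finitely many\\ \hline
all three & (B$'$), (M), $m-m(0)\geq A_3|\xi|$ near $0$ & all\\ \hline
\end{tabular}
\caption{Speeds at which solitary waves exist.}\label{tab}
\end{table}

\begin{remark}
Theorem \ref{thm:exc}(ii) shows that ``almost every'' in Theorem \ref{thm:ae} cannot be replaced by ``all but countably many''. Two questions are left open. We do not know whether Theorem \ref{thm:ae}(ii) holds when (C1)--(C3) all fail, and we do not locate the exceptional speeds for non-monotone symbols. We also make no claim about the stability of the waves in Theorems \ref{thm:ae} and \ref{thm:every}.
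\end{remark}

Our variational tool is the quantitative deformation lemma, in the following form.

\begin{lemma}[{\cite[Lemma 2.3]{willem}}]\label{lem:def}
Let $\I\in C^1(X)$, $Y\subset X$, $\mu\in\R$ and $\eta>0$. Suppose that $\|\I'(u)\|_{X^*}\geq8\sqrt\eta$ whenever $|\I(u)-\mu|\leq2\eta$ and $\dist(u,Y)\leq2\sqrt\eta$. Then there is a continuous map $\Lambda\colon X\to X$ such that $\I\circ\Lambda\leq\I$, $\Lambda(u)=u$ if $|\I(u)-\mu|>2\eta$, and $\I(\Lambda(u))\leq\mu-\eta$ if $u\in Y$ and $\I(u)\leq\mu+\eta$.
\end{lemma}

\section{Mountain passes for \texorpdfstring{\eqref{prof}}{(1.4)}}\label{sec:mp}

Assume (A) and (B). Since $\U$ need not be finite on $X$, we approximate $f$. Put $w(u)=f(u)/u$ and $w(0)=0$. For $k\geq1$ choose a continuous piecewise linear function $w_k$, constant on $(-\infty,-k]$ and on $[k,\infty)$, with $w_k(0)=0$ and $|w_k-w|\leq1/k$ on $[-k,k]$. Set $f_k(u)=uw_k(u)$ and $F_k(u)=\int_0^uf_k$.

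Each $f_k$ is globally Lipschitz and satisfies (B) and (B$'$). The $w_k$ are equicontinuous at zero, and $f_k\to f$ locally uniformly. Moreover,
\[
w_k(u)\leq1+\max_{|t|\leq|u|}w(t),\qquad|w_k(u)|\leq1+\max_{|t|\leq|u|}|w(t)|.
\]
Hence whichever of (B), (B$'$), (C1) holds for $f$ holds for the $f_k$ uniformly in $k$.

Fix $q\in(2,r)$. For every $\eps>0$,
\begin{equation}\label{growth}
\max\{uf(u),F(u)\}\leq\eps(u^2+|u|^r)+C_\eps|u|^q,
\end{equation}
and likewise for $f_k$, with $C_\eps$ independent of $k$. If $s>1$, this inequality and the one in (B$'$) hold on bounded ranges of $u$. That will suffice, because in this case $X\subset L^\infty$ and we apply them only to uniformly bounded functions. By Sobolev embedding, on each bounded subset of $X$,
\begin{equation}\label{growth2}
\int(uf(u))_++F(u)_+\dx\leq\eps\|u\|^2+C_\eps\|u\|_q^q,
\end{equation}
again uniformly for $f$ and the $f_k$.

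Let $\sigma\in C_c^\infty(-2,2)$ be even, with $0\leq\sigma\leq1$ and $\sigma=1$ on $[-1,1]$. Let $\Pi_N$ be the multiplier with symbol $\sigma(\xi/N)$. Then $\Pi_Nu=\phi_N*u$, where $\phi_N=N\phi(N\cdot)$ and $\phi$ is a Schwartz function. The embedding $\dot H^{1/2-1/q}\subset L^q$ gives, for $N\geq1$,
\begin{equation}\label{high}
\|u-\Pi_Nu\|_q\leq CN^{-\nu}\|u-\Pi_Nu\|,\qquad\nu=\tfrac{s-1}2+\tfrac1q>0 .
\end{equation}

The first lemma is a standard form of the vanishing lemma of \cite{lions}.

\begin{lemma}\label{lem:van}
If $\{u_n\}$ is bounded in $X$ and $\|u_n\|_q\not\to0$, then a subsequence of translates of the $u_n$ converges weakly in $X$, and almost everywhere, to a non-zero limit.
\end{lemma}
\begin{proof}
By \eqref{high}, $\|\Pi_Nu_n\|_q\not\to0$ for some $N$. Since $\|\Pi_Nu_n\|_q^q\leq\|\Pi_Nu_n\|_\infty^{q-2}\|u_n\|_2^2$, there are points $x_n$ such that $|\phi_N*u_n(x_n)|$ is bounded below along a subsequence. Every weak limit of $u_n(\cdot+x_n)$ along it is non-zero. Almost everywhere convergence follows from Rellich's theorem.
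\end{proof}

\begin{lemma}\label{lem:lim}
Let $a,b_0>0$, and let $\{u_n\}$ be bounded in $X$. Assume one of the following:
\begin{itemize}
\item[(a)] (B$'$) holds, $aLu_n+bu_n-f(u_n)\to0$ in $X^*$, and $\liminf\|u_n\|>0$;
\item[(b)] $u_n\neq0$ and $aLu_n+bu_n=f_{k_n}(u_n)$, where $k_n\to\infty$.
\end{itemize}
Then a subsequence of translates converges weakly to a solitary wave of \eqref{prof}.
\end{lemma}
\begin{proof}
Write $\tilde f_n$ for $f$ in case (a) and for $f_{k_n}$ in case (b). Testing with $u_n$ and using \eqref{growth2}, we get
\[
\|u_n\|^2\leq C\|u_n\|_q^q+o(1).
\]
In case (b) the term $o(1)$ is absent, so $\|u_n\|$ is bounded below there too. Hence Lemma \ref{lem:van} applies and gives a limit $u\neq0$.

The integral of $u_n\tilde f_n(u_n)$ is bounded, and so is that of its positive part. Thus $\int|u_n\tilde f_n(u_n)|\dx\leq C$. Consequently $\int_{|u_n|>R}|\tilde f_n(u_n)|\dx\leq C/R$, while $\tilde f_n(u_n)$ is uniformly bounded where $|u_n|\leq R$. By Vitali's theorem $\tilde f_n(u_n)\to f(u)$ in $L^1_{\rm loc}$, so $u$ solves \eqref{prof}. Fatou's lemma gives $uf(u)\in L^1$.
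\end{proof}

For the rest of this section assume (B$'$), so that $\I_{a,b}\in C^1(X)$. Everything below applies in particular to each $f_k$. For admissible $(a,b)$ let
\[
\mu(a,b)=\inf\Big\{\max_{[0,1]}\I_{a,b}\circ\gamma:\ \gamma\in C([0,1],X),\ \gamma(0)=0,\ \I_{a,b}(\gamma(1))<0\Big\}.
\]
By \eqref{growth2}, $\I_{a,b}\geq C^{-1}\|\cdot\|^2$ near zero, so $0<\mu<\infty$. Clearly $\mu$ is non-decreasing in $a$ and in $b$. The next lemma is the monotonicity trick of \cite{struwe,jeanjean}, with the constant made explicit.

\begin{lemma}\label{lem:ps}
Let $(a,b)$ be admissible, $\alpha,\beta\geq0$ and $\PP=\alpha\T+\beta\Q$. Suppose that
\[
\limsup_{\eps\downarrow0}\frac{\mu(a+\alpha\eps,b+\beta\eps)-\mu(a,b)}{\eps}\leq K<\infty.
\]
Then there is a sequence with $\I_{a,b}(u_n)\to\mu(a,b)$, $\I_{a,b}'(u_n)\to0$ and $\limsup\PP(u_n)\leq K+2$. If this sequence is bounded in $X$, then \eqref{prof} has a solitary wave $u$ with $\PP(u)\leq K+2$ and $\|u\|\leq\limsup\|u_n\|$.
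\end{lemma}
\begin{proof}
Write $\I=\I_{a,b}$, $\mu=\mu(a,b)$ and $Y=\{\PP\leq K+2\}$. For small $\eps$ put $\eta=(K+1)\eps$. There is a path $\gamma$ starting at $0$ with
\[
(\I+\eps\PP)(\gamma(1))<0,\qquad\max\,(\I+\eps\PP)\circ\gamma\leq\mu+\eta .
\]
Every point of $\gamma$ either lies in $Y$ or satisfies $\I<\mu-\eps$. If the hypothesis of Lemma \ref{lem:def} held, then $\Lambda\circ\gamma$ would be a competitor for $\mu$ with maximum at most $\mu-\eps$. So there is $u$ with
\[
|\I(u)-\mu|\leq2\eta,\qquad\dist(u,Y)\leq2\sqrt\eta,\qquad\|\I'(u)\|_{X^*}<8\sqrt\eta .
\]
Since $\sqrt\PP$ is a continuous seminorm, letting $\eps\to0$ gives the sequence. As $\mu>0$, we have $\liminf\|u_n\|>0$. The last assertion follows from Lemma \ref{lem:lim}(a) and weak lower semicontinuity.
\end{proof}

Under (C3), a derivative of $\mu$ in $b$ controls the difference quotients in $a$.

\begin{lemma}\label{lem:dil}
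Assume (C3). Let $(1,b)$ be admissible, and let $\mu(1,\cdot)$ be differentiable at $b$ with derivative $\mu'$. Then for every $\beta>0$, equation \eqref{prof} with $a=1$ has a solitary wave with
\[
\T(u)+\beta\Q(u)\leq\theta^{-1}\mu(1,b)+(\kappa+\beta)\mu'+2 .
\]
\end{lemma}
\begin{proof}
Let $\lambda=(1+\eps)^{1/\theta}$. By (C3), $(1+\eps)m(\xi/\lambda)\leq m(\xi)+\kappa\eps$. Hence for all $u\in X$,
\[
\I_{1+\eps,\,b+\beta\eps}(u(\cdot/\lambda))\leq\lambda\,\I_{1,\,b+(\kappa+\beta)\eps}(u).
\]
Dilating paths, we obtain $\mu(1+\eps,b+\beta\eps)\leq\lambda\mu(1,b+(\kappa+\beta)\eps)$ for small $\eps$. So Lemma \ref{lem:ps} applies with $\PP=\T+\beta\Q$ and $K=\theta^{-1}\mu(1,b)+(\kappa+\beta)\mu'$. The sequence it gives is bounded, since $\PP$ is equivalent to $\|\cdot\|^2$.
\end{proof}

\section{Existence for measurable symbols}\label{sec:ae}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
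Fix one of the three equations and a compact interval $[c_1,c_2]$ of admissible speeds. Let $e$ be a Schwartz function with negative action at speed $c_2$. We have $|F_k(u)-F(u)|\leq u^2/(2k)$ for $|u|\leq k$. So for large $k$, all speeds in $[c_1,c_2]$ are admissible for $f_k$, and the path $t\mapsto te$ shows that the corresponding mountain-pass values satisfy
\begin{equation}\label{levels}
0<\mu_k(c)\leq C,\qquad c\in[c_1,c_2],
\end{equation}
with $C$ independent of $k$. Each $\mu_k$ is non-decreasing, so Fatou's lemma gives
\[
\int_{c_1}^{c_2}\liminf_{k\to\infty}\mu_k'(c)\,\mathrm dc\leq C .
\]
Thus for almost every $c$ all these $\mu_k$ are differentiable at $c$, and $\mu_k'(c)\leq K$ along a subsequence, for some $K=K(c)$. Fix such a $c$ and such a subsequence. By Lemma \ref{lem:lim}(b), it suffices to find solitary waves $u_k$ for $f_k$, with speed $c$, that are bounded in $X$.

For \eqref{bbm} and \eqref{bbm2}, Lemma \ref{lem:ps} with $\alpha=\beta=1$ gives waves with $\T(u_k)+\Q(u_k)\leq K+2$. This proves (i).

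For \eqref{kdv} under (C3), use Lemma \ref{lem:dil} with $\beta=1$, together with \eqref{levels}.

Assume next (C1). For fixed $k$, Lemma \ref{lem:ps} with $\alpha=0$ and $\beta=1$ gives a sequence $\{v_n\}$ with action at most $C$ and $\Q(v_n)\leq K+3$. We have $F_k(u)\leq\eps|u|^{2s+2}+C_\eps u^2$ uniformly in $k$. The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_{2s+2}^{2s+2}\leq C\|u\|_2^{2s}\|u\|^2
\end{equation}
then yields
\[
\T(v_n)+c\Q(v_n)\leq C+C\eps(K+3)^s\|v_n\|^2+2C_\eps(K+3).
\]
For small $\eps$ this bounds $\|v_n\|$ independently of $n$ and $k$, and Lemma \ref{lem:ps} provides the $u_k$.

Under (C2) no approximation is needed. The function $\mu(1,\cdot)$ is differentiable at almost every admissible $c$. At such a point, Lemma \ref{lem:ps} gives a Palais--Smale sequence $\{v_n\}$ for $\I=\I_{1,c}$ with $\Q(v_n)$ bounded. Now
\[
(1-2\vartheta)(\T+c\Q)(v_n)=\I(v_n)-\vartheta\I'(v_n)v_n+\int F(v_n)-\vartheta v_nf(v_n)\dx .
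\]
By (C2) and \eqref{GN}, the right-hand side is at most $C_\eps+o(\|v_n\|)+\eps\|v_n\|^2$ for every $\eps>0$. So $\{v_n\}$ is bounded, and Lemma \ref{lem:ps} gives a solitary wave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}(i)]
Lemma \ref{lem:ps} with $\alpha=\beta=0$ gives a Palais--Smale sequence $\{v_n\}$ for $\I=\I_{a,b}$. Since $\int uf(u)-2F(u)\dx=2\I(u)-\I'(u)u$, inequality \eqref{AR} implies
\[
2\big(a\T+(b-\kappa)\Q\big)(v_n)\leq2K\I(v_n)+(1-K)\I'(v_n)v_n\leq C+o(\|v_n\|).
\]
The left-hand side is equivalent to $\|v_n\|^2$, because $\kappa<b_0$. So the sequence is bounded, and Lemma \ref{lem:ps} applies.
\end{proof}

\section{Existence for monotone symbols}\label{sec:mono}

In this section we prove Theorem \ref{thm:every}(ii) and (iii). Replacing $m$ by $a(m-m(0))$ and $b$ by $b_0$, we may assume that $a=1$, $m(0)=0$ and $b>0$. Then (M) implies (C3) with $\kappa=0$. It also implies that $m$ is increasing on $(0,\infty)$, that $m(2\xi)\leq2^\Theta m(\xi)$, and that $m(\xi)\geq C^{-1}|\xi|^s$ for $|\xi|\geq1$. Put
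\[
g(\zeta)=f(\zeta)-b\zeta,\qquad G(\zeta)=F(\zeta)-\tfrac12b\zeta^2 .
\]
Note that $b$ is a critical value of $W$ if and only if $g$ and $G$ have a common zero $\zeta\neq0$.

We begin with the estimate that replaces the first integral. It does not involve $\|u\|_2$. Fix a real Schwartz function $\chi$ with $\chi(0)=1$ and $\operatorname{supp}\widehat\chi\subset[-1,1]$, and let $\chi_R=\chi(\cdot/R)$.

\begin{lemma}\label{lem:flux}
For real $u\in H^{1+s}$, $N\geq1$ and $R\geq10$,
\[
\Big|\int\chi_R\,u'\,Lu\dx\Big|\leq C\,\frac{\T(u)}R+C\,\|\Pi_Nu\|_\infty\sqrt{\frac{\T(u)}R}.
\]
\end{lemma}
\begin{proof}
Let $y=\Pi_{2/R}u$, $\tilde y=\Pi_{5/R}u$ and $z=u-y$. The functions $\chi_Ry'$ and $\chi_RLy$ have Fourier support in $|\xi|\leq5/R$, and $\Pi_{5/R}z=\tilde y-y$. Therefore
\[
\int\chi_Ru'Lu\dx=\int\chi_Ry'L\tilde y\dx+\int\chi_R(\tilde y-y)'Ly\dx+\int\chi_Rz'Lz\dx .
\]
Since $y=\Pi_{2/R}\Pi_Nu$ and $\tilde y=\Pi_{5/R}\Pi_Nu$,
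\[
\|y'\|_\infty+\|\tilde y'\|_\infty\leq CR^{-1}\|\Pi_Nu\|_\infty .
\]
Also $\|Ly\|_2+\|L\tilde y\|_2\leq C\sqrt{\T(u)}$ and $\|\chi_R\|_2=C\sqrt R$. This bounds the first two integrals.

The third integral is real. Writing it on the Fourier side and averaging with its complex conjugate, we find that it equals
\[
\frac{i}{2\sqrt{2\pi}}\iint\widehat{\chi_R}(\xi-\eta)\big(\eta m(\xi)-\xi m(\eta)\big)\widehat z(\eta)\overline{\widehat z(\xi)}\,\mathrm d\eta\dxi .
\]
On the support of the integrand, $|\xi-\eta|\leq1/R\leq\frac12\min\{|\xi|,|\eta|\}$. So $\xi$ and $\eta$ have the same sign and comparable size. By (M), $|(m/\xi)'|\leq(\Theta+1)m/\xi^2$, whence
\[
|\eta m(\xi)-\xi m(\eta)|=|\xi\eta|\,\Big|\frac{m(\xi)}\xi-\frac{m(\eta)}\eta\Big|\leq\frac CR\sqrt{m(\xi)m(\eta)}.
\]
As $\|\widehat{\chi_R}\|_1=\|\widehat\chi\|_1$, Young's inequality bounds the third integral by $C\T(z)/R\leq C\T(u)/R$.
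\end{proof}

\begin{lemma}\label{lem:app}
There are $b_k\to b$ and, for all large $k$, non-zero $u_k\in H^{1+s}$ such that
\begin{equation}\label{eqk}
Lu_k=g_k(u_k):=f_k(u_k)-b_ku_k,\qquad\sup_k\T(u_k)<\infty .
\end{equation}
\end{lemma}
\begin{proof}
As in \eqref{levels}, the mountain-pass values $\mu_k$ are uniformly bounded near $b$. Choose $b_k\to b$ at which $\mu_k$ is differentiable, and $\beta_k>0$ with $\beta_k\mu_k'(b_k)\leq1$. Lemma \ref{lem:dil} with $\kappa=0$ gives a solution with $\T(u_k)\leq\theta^{-1}\mu_k(b_k)+3$. Composition with the Lipschitz function $f_k$ preserves $H^t$ for $0\leq t\leq1$, and $(L+b_k)^{-1}$ gains $s$ derivatives. Iterating gives $u_k\in H^{1+s}$.
\end{proof}

We may assume $b_k\geq b/2$. Fix $\delta>0$ such that $|w|\leq b/2$ and $|w_k|\leq b/2$ on $[-2\delta,2\delta]$. For $N\geq1$ write
\[
u_k=\ell_k+h_k,\qquad\ell_k=\Pi_Nu_k .
\]
Then, uniformly in $N$ and $k$,
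\begin{equation}\label{bounds}
\|h_k\|^2+\|Lu_k\|_{X^*}^2\leq C\T(u_k)\leq C .
\end{equation}

\begin{lemma}\label{lem:nontriv}
There is $N$ such that $\|\ell_k\|_\infty>\delta$ for all $k$.
\end{lemma}
\begin{proof}
Suppose that $\|\ell_k\|_\infty\leq\delta$. Where $|h_k|\leq\delta$ we have $u_kf_k(u_k)\leq b_ku_k^2$. Elsewhere $|u_k|\leq2|h_k|$. Test \eqref{eqk} with $u_k$ and use \eqref{growth}, \eqref{high} and \eqref{bounds}:
\[
2\T(u_k)\leq C\eps\big(\|h_k\|_2^2+\|h_k\|_r^r\big)+C_\eps\|h_k\|_q^q\leq\big(C\eps+C_\eps N^{-\nu q}\big)\T(u_k).
\]
Choosing first $\eps$ and then $N$, independently of $k$, we get $\T(u_k)=0$. This is impossible, as $u_k\neq0$.
\end{proof}

Fix this $N$. Each $\ell_k$ is continuous and vanishes at infinity. After a translation we may therefore assume that
\begin{equation}\label{edge}
|\ell_k(0)|=\delta,\qquad|\ell_k(x)|\leq\delta\quad\text{for }x\geq0 .
\end{equation}

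\begin{lemma}\label{lem:bdd}
In case (ii), $\sup_k\|\ell_k\|_\infty<\infty$. In case (iii), $\sup_k\|\ell_k'\|_{H^1}<\infty$.
\end{lemma}
\begin{proof}
In case (iii) we have $m(\xi)\geq C^{-1}|\xi|$ on the Fourier support of $\ell_k$, and the claim follows from \eqref{eqk}.

In case (ii), suppose that $M_k=\|\ell_k\|_\infty=\ell_k(x_k)\to\infty$ along a subsequence; negative extrema are treated in the same way. By hypothesis, $w-b$ is bounded away from zero, with a constant sign, near $+\infty$. So there are $\rho,\zeta_0>0$ and a sign $\iota=\pm1$ such that $\iota g_k(\zeta)\geq\rho\zeta$ for $\zeta\geq\zeta_0$ and large $k$.

By Bernstein's inequality, $\ell_k\geq M_k/2$ on $J_k=\{|x-x_k|\leq1/(4N)\}$. Let $E_k$ be the part of $J_k$ where $|h_k|>M_k/4$. By \eqref{bounds}, its measure tends to zero, and it is eventually empty if $s>1$. On $J_k\setminus E_k$ we have $\iota g_k(u_k)\geq\rho M_k/4$. On $E_k$ we have $|u_k|\leq5|h_k|$, so (B$'$) and \eqref{bounds} give $\int_{E_k}|g_k(u_k)|\dx\leq C$. Hence, for a fixed non-zero $\psi\geq0$ in $C_c^\infty(-\frac1{4N},\frac1{4N})$,
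\[
\iota\int\psi(x-x_k)\,g_k(u_k)\dx\to\infty .
\]
This contradicts the boundedness of $g_k(u_k)=Lu_k$ in $X^*$.
\end{proof}

In both cases the $\ell_k$ are equicontinuous and $|\ell_k(x)|\leq C(1+|x|)^{1/2}$. We pass to a subsequence along which
\begin{itemize}
\item $\ell_k\to\ell$ locally uniformly and as tempered distributions,
\item $h_k\to h$ weakly in $X$ and almost everywhere,
\item $Lu_k\to v$ weakly in $X^*$.
\end{itemize}
Put $u=\ell+h$. Then $\Pi_Nu=\ell$, so $u\neq0$ by \eqref{edge}. The $u_k$ are bounded in $L^r_{\rm loc}$, and in $L^\infty_{\rm loc}$ if $s>1$. By (B$'$) and Vitali's theorem,
\begin{equation}\label{limeq}
g(u)=v\in X^* .
\end{equation}
At this stage $u$ could be a front. The next lemma rules this out.

\begin{lemma}\label{lem:nofront}
We have $\ell(x)\to0$ as $|x|\to\infty$.
\end{lemma}
\begin{proof}
First, $\ell'(x)\to0$ as $|x|\to\infty$. In case (iii) this holds because $\ell'\in H^1$. In case (ii), let $\eps>0$. The functions $\ell_k-\Pi_\eps\ell_k$ are bounded in $H^2$ by \eqref{eqk}, so $\ell-\Pi_\eps\ell\in H^2$. Since $\|(\Pi_\eps\ell)'\|_\infty\leq C\eps\|\ell\|_\infty$, the claim follows.

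Suppose that $\ell(y_j)\to\zeta\in\R$ with $|y_j|\to\infty$. Then $\ell(\cdot+y_j)\to\zeta$ locally uniformly, $h(\cdot+y_j)\to0$ in $L^r_{\rm loc}$, and $v(\cdot+y_j)\to0$ weakly. So \eqref{limeq} gives $g(\zeta)=0$. The only zero of $g$ in $[-2\delta,2\delta]$ is $0$. By \eqref{edge}, therefore, $\ell(x)\to0$ as $x\to+\infty$.

The cluster values of $\ell$ at $-\infty$ form a closed interval $Z\subset[-\infty,\infty]$, and $g=0$ on $Z\cap\R$. Hence either $Z=\{0\}$, as claimed, or $0\notin Z$. Assume that $0\notin Z$.

\emph{Case (iii).} Now $|\ell|$ is bounded below near $-\infty$, so $\int|\ell(x+y)-\ell(x)|^2\dx\geq C^{-1}y$ for large $y$. This contradicts the bound
\[
\iint\frac{|\ell(x+y)-\ell(x)|^2}{y^2}\dx\,\mathrm dy\leq C\liminf_{k\to\infty}\int|\xi||\widehat{\ell_k}|^2\dxi<\infty,
\]
which follows from Fatou's lemma and \eqref{eqk}.

\emph{Case (ii).} Now $Z$ is bounded and $G$ is equal to a constant $G_-$ on $Z$. Thus $G(\ell)$ tends to $G_-$ at $-\infty$ and to $0$ at $+\infty$, and
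\begin{equation}\label{jump}
\int\chi_R'\,G(\ell)\dx=\int\chi'(x)\,G(\ell(Rx))\dx\to G_-\qquad\text{as }R\to\infty .
\end{equation}
Let $G_k(\zeta)=\int_0^\zeta g_k$. By \eqref{eqk} and Lemmas \ref{lem:flux} and \ref{lem:bdd},
\[
\Big|\int\chi_R'\,G_k(u_k)\dx\Big|=\Big|\int\chi_Ru_k'Lu_k\dx\Big|\leq CR^{-1/2}
\]
uniformly in $k$. The $\ell_k$ are uniformly bounded and the $G_k$ are equicontinuous on bounded sets. Together with (B$'$) this gives
\[
|G_k(u_k)-G_k(\ell_k)|\leq\eps+C_\eps|h_k|^r
\]
for every $\eps>0$. Since $\|\chi_R'\|_1=\|\chi'\|_1$ and $\|\chi_R'\|_\infty\leq C/R$, it follows that
\[
\Big|\int\chi_R'\,G_k(\ell_k)\dx\Big|\leq CR^{-1/2}+C\eps+C_\eps R^{-1}.
\]
Let $k\to\infty$, then $R\to\infty$, then $\eps\to0$. By \eqref{jump}, $G_-=0$. So every point of $Z$ is a non-zero common zero of $g$ and $G$. Then $b$ is a critical value of $W$, contrary to the hypothesis.
\end{proof}

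\begin{proof}[Proof of Theorem \ref{thm:every}(ii) and (iii)]
It remains to show that $u\in X$ and $v=Lu$. Applying $\Pi_N$ to \eqref{limeq} gives
\[
b\ell=\phi_N*f(u)-\Pi_Nv,\qquad\Pi_Nv\in L^2 .
\]
Let $\eps=b/(2\|\phi\|_1)$, and choose $\eta>0$ with $|f(\zeta)|\leq\eps|\zeta|$ for $|\zeta|\leq2\eta$. By Lemma \ref{lem:nofront}, $\ell$ is bounded and the set $E=\{|\ell|>\eta\}\cup\{|h|>\eta\}$ has finite measure. By (B$'$), $f(u)\mathbf 1_E\in L^1$. Outside $E$ we have $|f(u)|\leq\eps|\ell|+\eps|h|$. Hence
\[
|\ell|\leq\psi*|\ell|+V,\qquad\psi=\eps|\phi_N|/b,\qquad\|\psi\|_1=\tfrac12,
\]
with $0\leq V\in L^2$. Since $\ell$ is bounded, iteration gives $|\ell|\leq V+\psi*V+\psi*\psi*V+\dots$, and the right-hand side is in $L^2$. As $\ell$ has compact Fourier support, $u=\ell+h\in X$.

Finally, $\widehat{u_k}$ is bounded in $L^2$ on compact subsets of $\R\setminus\{0\}$, so it converges weakly to $\widehat u$ there. Therefore $\widehat v=m\widehat u$ almost everywhere, and \eqref{limeq} is the equation $Lu+bu=f(u)$. By (B) and (B$'$), $uf(u)\in L^1$.
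\end{proof}

\section{Exceptional speeds and regularity}\label{sec:exc}

The exponent $\frac12$ in Theorem \ref{thm:exc} comes from the size of the set of critical values of a $C^{1,1}$ function; see \cite{bn} for the general theory. We include the short arguments that we need.

\begin{proof}[Proof of Theorem \ref{thm:exc}]
(i) For each equation, $b_0$ is a non-constant affine function of $c$. By Theorem \ref{thm:every}(ii), all but at most two exceptional speeds correspond to critical values of $W$. If $f$ is a polynomial, then so is $W$, and there are finitely many of these.

If $f$ is locally Lipschitz, then $W'$ is Lipschitz on each compact interval $J\subset\R\setminus\{0\}$. Divide $J$ into $n$ equal intervals, and let $J_i$ be those that meet $Z=\{\zeta\in J:W'(\zeta)=0\}$. Then $\operatorname{diam}W(J_i)\leq|J_i|\int_{J_i}|W''|$, so
\[
\sum_i\big(\operatorname{diam}W(J_i)\big)^{1/2}\leq|J|^{1/2}\Big(\int_{\bigcup_iJ_i}|W''|\Big)^{1/2}.
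\]
The right-hand side tends to zero as $n\to\infty$, because $Z$ is closed and $W''=0$ almost everywhere on $Z$.

(ii) Let
\[
\Sigma=\Big\{1+\sum_{n\geq1}\epsilon_n4^{-n}n^{-4}:\epsilon_n\in\{0,1\}\Big\}.
\]
This Cantor set has $2^{n-1}$ gaps of generation $n$, each of length between $\frac23\,4^{-n}n^{-4}$ and $4^{-n}n^{-4}$. It has Hausdorff dimension $\frac12$, by the natural coverings and the mass distribution principle. The square roots of the gap lengths are summable, so $\dist(\cdot,\Sigma)^{-1/2}$ is locally integrable.

Define $W$ on $[0,\infty)$ as the inverse of $t\mapsto\int_0^t(2\dist(t',\Sigma))^{-1/2}\,\mathrm dt'$. Then $W$ increases from $0$ to $\infty$, it is $C^1$, and
\[
W'=\sqrt{2\dist(W,\Sigma)}.
\]
Where $W'\neq0$, the derivative $W'$ is locally Lipschitz and $|W''|=1$ almost everywhere. So $W'$ is Lipschitz, and the set of critical values of $W$ is $\Sigma$. Put $F(u)=\frac12u^2W(|u|)$ and $f=F'$. Then $f$ is locally Lipschitz, it satisfies (B), and $f(u)/u\geq W(|u|)\to\infty$ as $|u|\to\infty$.

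For \eqref{kdv} and \eqref{bbm} we have $b_0=c$. By \eqref{adm}, every $c>0$ is admissible, and by Theorem \ref{thm:every}(ii) there is a wave if $c\notin\Sigma$. Suppose that $u$ is a wave with speed $c\in\Sigma$. It is a $C^2$ solution of $-au''+cu=f(u)$ and belongs to $H^2$, so
\[
\tfrac12a(u')^2+F(u)-\tfrac12cu^2=0 .
\]
At a maximum point of $|u|$ we have $u'=0$ and $W(|u|)=c$. Hence $W'(|u|)=0$ and $f(u)=cu$ at that point. By uniqueness for the initial value problem, $u$ is constant, which is a contradiction.
\end{proof}

Under two-sided subcritical power growth, the waves have the regularity stated in \cite{arnesen}.

\begin{theorem}\label{thm:reg}
Assume (A), (B) and $a,b_0>0$. If $s\leq1$, assume also that $|f(u)|\leq C(|u|+|u|^p)$ for some $p>1$ with $p(1-s)<1+s$. Then every solitary wave belongs to $H^s$.
\end{theorem}
\begin{proof}
It suffices to show that $f(u)\in L^2$. This is clear if $s\geq1$. Let $s<1$, and suppose that $u\in H^t$ with $t\geq s/2$. If $p(\frac12-t)\leq\frac12$ with $t<\frac12$, or if $t\geq\frac12$, then $u\in L^{2p}$ and we are done. Otherwise $f(u)\in L^2+L^\rho$, where $1/\rho=p(\frac12-t)\in(\frac12,1)$. Since $L^\rho\subset H^{1/2-1/\rho}$, the equation gives $u\in H^{t'}$ with $t'=s+\frac12-\frac1\rho$. The gain is
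\[
t'-t=s-(p-1)(\tfrac12-t)\geq s-\tfrac12(p-1)(1-s)>0,
\]
so finitely many steps suffice.
\end{proof}

\appendix
\section*{Appendix: Minimizing sequences for measurable symbols}

Theorem 2.1 of \cite{arnesen} also asserts the compactness of minimizing sequences for three constrained problems. The continuity of $m$ enters there through a commutator estimate. We record that the standard argument of Brezis and Lieb \cite{brezislieb} makes that estimate unnecessary.

Let $f(u)=c_pu|u|^{p-1}$ with $c_p>0$, or $f(u)=c_p|u|^p$ with $c_p\neq0$, where $2<p+1<r$. For $\lambda>0$ let $\Phi_*=\inf\{\Phi(u):u\in X,\ \Psi(u)=\lambda\}$, in one of the following cases:
\begin{itemize}
\item[(a)] $\Phi=\T-\U$ and $\Psi=\Q$, where $p<2s+1$ and $\Phi_*<0$;
\item[(b)] $\Phi=\T+\kappa\Q$ and $\Psi=\U$, where $\kappa>-m_0$;
\item[(c)] $\Phi=\T+\Q$ and $\Psi=\Q+\U$, where $\Phi_*<\lambda$.
\end{itemize}
The inequalities for $\Phi_*$ in (a) and (c) are the ones that \cite[Lemmas 4.1 and 5.1]{arnesen} verify by test functions, without using the continuity of $m$.

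\begin{propA}
Under (A), every minimizing sequence has a subsequence that converges in $X$, after translations, to a minimizer.
\end{propA}
\begin{proof}
We first claim that
\begin{equation}\label{ratio}\tag{A.1}
\Phi(z)>\Phi_*\Psi(z)/\lambda\qquad\text{if }z\neq0\text{ and }\Psi(z)<\lambda .
\end{equation}
If $\U(z)>0$, choose $t>1$ with $\Psi(tz)=\lambda$, and note that $\Phi(tz)/\Psi(tz)<\Phi(z)/\Psi(z)$. If $\U(z)\leq0$, the claim follows from $\Phi(z)\geq0$ in (a), from $\Phi(z)>0$ in (b), and from $\Phi(z)\geq\Q(z)\geq\Psi(z)$ in (c). In (b) and (c), scaling down also shows that $\Phi(z)\geq\Phi_*$ if $\Psi(z)\geq\lambda$.

A minimizing sequence $\{u_n\}$ is bounded in $X$; in (a) this follows from \eqref{GN} and $p<2s+1$. In each case the hypotheses exclude $\U(u_n)\to0$. By Lemma \ref{lem:van} with $q=p+1$, we may assume that $u_n\to u\neq0$ weakly and almost everywhere. Put $z_n=u_n-u$. The quadratic terms split by weak convergence, and $\U$ splits by the Brezis--Lieb lemma. Therefore
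\[
\Phi(z_n)\to\Phi_*-\Phi(u),\qquad\Psi(z_n)\to\lambda-\Psi(u).
\]
If $0<\Psi(u)<\lambda$, then \eqref{ratio} applied to $z_n$ contradicts \eqref{ratio} for $u$. If $\Psi(u)\leq0$, we are in case (b) or (c) and $\liminf\Phi(z_n)\geq\Phi_*$, which contradicts $\Phi(u)>0$. So $\Psi(u)\geq\lambda$.

In (b) and (c) it follows that $\Phi(u)\geq\Phi_*$, so $\Phi(z_n)\to0$ and $z_n\to0$ in $X$. In (a) it follows that $\Q(u)=\lambda$ and that $z_n\to0$ in $L^2\cap L^{p+1}$. Then $\T(z_n)\to\Phi_*-\Phi(u)\leq0$, and again $z_n\to0$ in $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{albert} J. P. Albert, \emph{Concentration compactness and the stability of solitary-wave solutions to nonlocal equations}, Contemp. Math. 221 (1999), 1--29.

\bibitem{ads} C. O. Alves, R. C. Duarte and M. A. S. Souto, \emph{A Berestycki--Lions type result and applications}, arXiv:1708.02263.

\bibitem{afs} C. O. Alves, G. M. Figueiredo and G. Siciliano, \emph{Ground state solutions for fractional scalar field equations under a general critical nonlinearity}, arXiv:1610.04649.

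\bibitem{arnesen} M. N. Arnesen, \emph{Existence of solitary-wave solutions to nonlocal equations}, Discrete Contin. Dyn. Syst. 36 (2016), 3483--3510; arXiv:1506.05256.

\bibitem{bn} S. M. Bates and A. Norton, \emph{On sets of critical values in the real line}, Duke Math. J. 83 (1996), 399--413.

\bibitem{bl} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{brezislieb} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{cs} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 23--53.

\bibitem{cw} X. Chang and Z.-Q. Wang, \emph{Ground state of scalar field equations involving a fractional Laplacian with general nonlinearity}, Nonlinearity 26 (2013), 479--494.

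\bibitem{egw} M. Ehrnstr\"om, M. D. Groves and E. Wahl\'en, \emph{On the existence and stability of solitary-wave solutions to a class of evolution equations of Whitham type}, Nonlinearity 25 (2012), 2903--2936.

\bibitem{hildrum} F. Hildrum, \emph{Solitary waves in dispersive evolution equations of Whitham type with nonlinearities of mild regularity}, Nonlinearity 33 (2020), 1594--1624.

\bibitem{ikoma} N. Ikoma, \emph{Existence of solutions of scalar field equations with fractional operator}, J. Fixed Point Theory Appl. 19 (2017), 649--690.

\bibitem{jeanjean} L. Jeanjean, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

\bibitem{lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

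\bibitem{maehlen} O. I. H. Maehlen, \emph{Solitary waves for weakly dispersive equations with inhomogeneous nonlinearities}, Discrete Contin. Dyn. Syst. 40 (2020), 4113--4130.

\bibitem{svdb} D. Smets and J. B. van den Berg, \emph{Homoclinic solutions for Swift--Hohenberg and suspension bridge type equations}, J. Differential Equations 184 (2002), 78--96.

\bibitem{struwe} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{weinstein} M. I. Weinstein, \emph{Existence and dynamic stability of solitary wave solutions of equations arising in long wave propagation}, Comm. Partial Differential Equations 12 (1987), 1133--1173.

\bibitem{willem} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\bibitem{zeng} L. Zeng, \emph{Existence and stability of solitary-wave solutions of equations of Benjamin--Bona--Mahony type}, J. Differential Equations 188 (2003), 1--32.

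\end{thebibliography}

\end{document}
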